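\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\der{\partial}
\def\I{{\textstyle\int}}
\def\s{\sigma}
\def\mI{\mathbb{I}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\End{{\rm End}}

\begin{document}

\title{An elementary proof of the analogue of the Conjecture of Dixmier
for polynomial integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic zero and $\mI_1=K\langle x,
\frac{d}{dx},\int\rangle$. Bavula proved that $\mI_1$ has no algebra
endomorphisms other than automorphisms. We give a short proof of this
theorem that uses only linear algebra in $K[x]$. It rests on two
facts: the operators of $\mI_1$ are band matrices whose diagonals are
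eventually polynomial, and $\mI_1$ is closed under transposition. The
proof also gives the form of every automorphism.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, $K^*=K\setminus\{0\}$
and $\N=\{0,1,\ldots\}$. Algebra homomorphisms are $K$-linear and
preserve $1$. The {\em algebra of polynomial integro-differential
operators} $\mI_1$ is the subalgebra of $\End_K(K[x])$ generated by
$x$, $\der=\frac{d}{dx}$ and $\int:x^i\mapsto\frac{x^{i+1}}{i+1}$. It
contains the Weyl algebra $A_1=K\langle x,\der\rangle$. Put $H=\der x$.
Then $x=\int H$, so $\der$, $\int$ and $H$ generate $\mI_1$.

\medskip

{\bf The Problem of Dixmier and the Theorem of Bavula}. In 1968,
Dixmier \cite{Dix} asked whether all endomorphisms of $A_1$ are
bijective. The same question for $\mI_1$ was raised in \cite{Bav-aut}
and answered positively by Bavula in \cite{Bav-Dix}. Our purpose is to
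give a simpler proof of his theorem.

Let $F$ be the set of linear maps of $K[x]$ that kill all but finitely
many monomials; it lies in $\mI_1$ (Section \ref{ALG}). For a unit $u$
of $\mI_1$, let $\omega_u(a)=uau^{-1}$. For $\nu\in K^*$, conjugation by
the map $x^i\mapsto\nu^ix^i$ is an automorphism $t_\nu$ of $\mI_1$, with
$t_\nu(\int)=\nu\int$, $t_\nu(\der)=\nu^{-1}\der$ and $t_\nu(H)=H$.

\begin{theorem}\label{MAIN}
{\rm (Bavula \cite{Bav-Dix})} Let $\s$ be an algebra endomorphism of
$\mI_1$. Then $\s=\omega_ut_\nu$ for some $\nu\in K^*$ and some unit
$u\in 1+F$ of $\mI_1$. In particular, $\s$ is an automorphism.
\end{theorem}

{\it Structure of the Proof}. Put $v_i=x^i/i!$, $D=\s(\der)$,
$J=\s(\int)$ and $H'=\s(H)$.

\smallskip

{\em Step 1}. After composing $\s$ with some $t_\nu^{-1}$, the operators
$J$ and $D$ shift almost all $v_i$ up and down by the same number
$n\geq1$.

{\em Step 2}. The operator $H'$ acts on almost all $v_i$ by distinct
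scalars.

{\em Step 3}. $n=1$, and for some $w\in\ker D$ the sequences $(J^jw)$
and $(v_j)$ have a common tail.

{\em Step 4}. The map $u:v_j\mapsto J^jw$ is a unit of $\mI_1$, and
$\s=\omega_u$. $\Box$

\medskip

{\bf Ideas behind the proof, and earlier work}. The only previous proof
known to us is the one in \cite{Bav-Dix}, which has nine steps. It
begins with $H'$, and it uses the classification of the ideals of
$\mI_1$ and the description of its units \cite{Bav-alg}. From
\cite{Bav-line} it takes a criterion for the centralizer of an element
in $F$ to be infinite dimensional, the Compact-Fredholm Alternative and
the invariance of the index. It then decomposes the module $K[x]$,
twisted by $\s$, into simple summands.

We begin instead with the relation $DJ=1$. It determines $D$ and $J$
modulo $F$ at once, and counting dimensions gives $\dim\ker D\geq n$.
The rest is read off from the vectors $J^jw$ with $w\in\ker D$, which
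are eigenvectors of $H'$. Their existence prevents $H'$ from raising
large degrees, and transposition then shows that $H'$ is diagonal modulo
$F$. This replaces the criterion on centralizers. The same vectors force
$n=1$, and they are the columns of the conjugating matrix. We need no
index theory and no decomposition of modules, and we do not have to
prove beforehand that $\s$ is injective or that $\s(F)\subseteq F$.

Several ingredients are due to Bavula. The formulas of Steps 1 and 2,
the use of eigenvalue multiplicities to exclude $n>1$, and the vanishing
of a finite dimensional factor module all appear in \cite{Bav-Dix}, and
that proof also ends with an intertwining map. The matrix units, the
involution, and the canonical form underlying Lemma \ref{DIAG} come from
\cite{Bav-alg}. The automorphisms were found in \cite{Bav-aut}, and the
one-sided invertible elements were described in \cite{Bav-line}. We
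prove everything that we use.

\medskip

{\bf The Weyl algebras: recent progress}. The Conjecture of Dixmier for
the Weyl algebra $A_n$ implies the Jacobian Conjecture in $n$ variables
\cite{BCW}. It therefore fails for $n\geq3$, by the counterexample
announced by Alp\"oge in July 2026 (see \cite{Gao}). For counterexamples
with $n=2$, see \cite{KK} and the references there. The preprint
\cite{Zhe} presents a proof for $n=1$. None of this work is used below.

\medskip

Section \ref{ALG} describes $\mI_1$ as an algebra of matrices, and
Section \ref{PROOF} carries out the four steps.

\section{The algebra $\mI_1$}\label{ALG}

Let $V=K[x]$, and let $V_N$ be the $N$-dimensional space of polynomials
of degree less than $N$. We write $i\gg0$ for `all sufficiently large
$i$'. In the basis $v_i=x^i/i!$ $(i\in\N)$, with $v_{-1}=0$,
$$\der v_i=v_{i-1},\qquad \I v_i=v_{i+1},\qquad Hv_i=(i+1)v_i.$$
We shall use the relations
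\begin{equation}\label{rel}
\der\I=1,\qquad [H,\I]=\I,\qquad H=\der x=x\der+1.
\end{equation}
The operator $\int^i(1-\int\der)\der^j$ sends $v_j$ to $v_i$ and kills
the other basis vectors. These matrix units span $F$, so
$F\subseteq\mI_1$.

\begin{lemma}\label{DIAG}
Let $a,b\in\mI_1$.
\begin{enumerate}
\item There are unique polynomials $a_k\in K[t]$ $(k\in\Z)$, only
finitely many of them nonzero, such that
$$av_i=\sum_ka_k(i)v_{i+k}\quad\text{for } i\gg0.$$
We call them the {\em diagonals} of $a$. They satisfy
\begin{equation}\label{prod}
(ab)_m(t)=\sum_{k+l=m}a_k(t+l)\,b_l(t).
\end{equation}
\item If $a_k=0$ for all $k>m$, then $aV_N\subseteq V_{N+m}$ for
$N\gg0$. If also $a_m\neq0$, then $\deg(ap)=\deg p+m$ for all $p\in V$
of sufficiently large degree.
\item Transposition of matrices in the basis $(v_i)$ is an involution
$a\mapsto a^*$ of $\mI_1$. Moreover, $H^*=H$ and
$(a^*)_k(t)=a_{-k}(t+k)$.
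\end{enumerate}
\end{lemma}

{\it Proof}. 1. The three generators have such expansions. Linear
combinations and products of operators with such expansions have them
too, the product being given by (\ref{prod}). The $a_k$ are unique
because a nonzero polynomial has only finitely many roots in $\N$.

2. We have $av_i\in V_{i+m+1}$ for all but finitely many $i$, and the
exceptional $av_i$ have bounded degree. This gives the first assertion.
If $d\gg0$ and $p\in cv_d+V_d$ with $c\in K^*$, it follows that
$ap\in c\,a_m(d)v_{d+m}+V_{d+m}$. If $a_m\neq0$, then $a_m(d)\neq0$ for
$d\gg0$, which gives the second.

3. Transposition is an involution (an anti-automorphism of order two) of
the algebra of matrices with finitely many nonzero entries in each row
and column. This algebra contains $\der$, $\int$ and $H$, and
$\der^*=\int$, $\int^*=\der$, $H^*=H$. Hence $\mI_1$ is stable under
transposition. The coefficient of $v_{i+k}$ in $a^*v_i$ is the
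coefficient of $v_i$ in $av_{i+k}$, which is $a_{-k}(i+k)$ for $i\gg0$.
$\Box$

\section{Proof of Theorem \ref{MAIN}}\label{PROOF}

Put $D=\s(\der)$, $J=\s(\int)$ and $H'=\s(H)$. By (\ref{rel}),
\begin{equation}\label{rel1}
DJ=1,\qquad [H',J]=J,\qquad H'=D\s(x)=\s(x)D+1.
\end{equation}
In particular, $J$ is injective on $V$.

\medskip

{\em Step 1. There are $\nu\in K^*$ and $n\geq1$ such that
$Jv_i=\nu v_{i+n}$ and $Dv_i=\nu^{-1}v_{i-n}$ for $i\gg0$.}

\smallskip

By (\ref{prod}), the largest indices of nonzero diagonals add under
multiplication, and so do the smallest. Since $DJ=1$, each of $J$ and
$D$ therefore has exactly one nonzero diagonal, say $J_n$ and $D_{-n}$,
and $D_{-n}(t+n)J_n(t)=1$. Hence $J_n=\nu$ and $D_{-n}=\nu^{-1}$ for a
constant $\nu\in K^*$. If $n=0$, then all diagonals of $[H',J]$ vanish
by (\ref{prod}), contradicting $[H',J]=J$. If $n<0$, then the inclusion
$JV_N\subseteq V_{N+n}$ for $N\gg0$ contradicts the injectivity of $J$.
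So $n\geq1$.

We replace $\s$ by $\s t_\nu^{-1}$, which does not change $H'$, and
assume from now on that $\nu=1$.

\medskip

{\em Step 2. There is $\mu\in K$ such that
$H'v_i=(\frac{i}{n}+\mu)v_i$ for $i\gg0$.}

\smallskip

Since $DV_N\subseteq V_{N-n}$ for $N\gg0$, we have $\dim\ker D\geq n$.
By (\ref{rel1}), $H'$ is the identity on $\ker D$ and $H'J=J(H'+1)$.
Therefore
\begin{equation}\label{eig}
H'J^jw=(j+1)J^jw\qquad(w\in\ker D,\ j\in\N).
\end{equation}
For $w\neq0$, the $J^jw$ are nonzero eigenvectors of $H'$ with distinct
eigenvalues. They are thus linearly independent, and their degrees are
unbounded. By Lemma \ref{DIAG}.(2), $H'_k=0$ for all $k>0$.

This holds for the image of $H$ under any endomorphism of $\mI_1$. Apply
it to the endomorphism $a\mapsto\s(a^*)^*$, which sends $H$ to $(H')^*$.
By Lemma \ref{DIAG}.(3), $H'_k=0$ for all $k<0$ as well. So
$H'v_i=h(i)v_i$ for $i\gg0$, where $h\in K[t]$. Applying
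$H'J=J(H'+1)$ to these $v_i$ gives $h(t+n)=h(t)+1$. The polynomial
$h(t)-t/n$ is then periodic, hence constant.

\medskip

{\em Step 3. $n=1$, and there are $w\in\ker D$ and $r,s\in\N$ such that
$J^{r+j}w=v_{s+j}$ for all $j\in\N$.}

\smallskip

Fix $N$ such that $H'V_N\subseteq V_N$ and the formulas of Steps 1 and 2
hold for all $i\geq N$. Then $H'$ preserves each summand of
$$V=V_N\oplus Kv_N\oplus Kv_{N+1}\oplus\cdots,$$
and it acts on the lines $Kv_i$ $(i\geq N)$ by distinct scalars. Choose
$r\in\N$ such that $r+1$ is not an eigenvalue of $H'$ on $V_N$. The
eigenspace $\ker(H'-r-1)$ then lies in a single line $Kv_s$ with
$s\geq N$. By (\ref{eig}), it contains $J^r(\ker D)$, which has
dimension at least $n$. Hence $n=1$, and $J^rw=v_s$ for some
$w\in\ker D$. Since $s\geq N$, we get $J^{r+j}w=J^jv_s=v_{s+j}$.

\medskip

{\em Step 4. The linear map $u:V\to V$, $v_j\mapsto J^jw$, is a unit of
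$\mI_1$ that lies in $1+F$, and $\s=\omega_u$.}

\smallskip

The map $u$ is injective, as the $J^jw$ are linearly independent. We
have $u\int=Ju$ by definition, $u\der=Du$ because $DJ=1$ and $Dw=0$, and
$uH=H'u$ by (\ref{eig}). Hence
\begin{equation}\label{inter}
ua=\s(a)u\quad\text{for all } a\in\mI_1.
\end{equation}
By Step 3, $u$ maps $x^rV$ onto $x^sV$, so $V/uV$ is finite dimensional.
By (\ref{inter}), $D$ and $\s(x)$ act on $V/uV$, and their commutator is
$1$. Taking traces gives $\dim(V/uV)=0$, since $K$ has characteristic
zero. So $u$ is bijective.

It follows that $x^rV$ and $x^sV$ have the same codimension in $V$, that
is, $r=s$. Thus $u$ and $u^{-1}$ fix $v_j$ for all $j\geq r$, and both
belong to $1+F\subseteq\mI_1$. By (\ref{inter}), $\s=\omega_u$. The
original endomorphism is therefore $\omega_ut_\nu$, which is an
automorphism. $\Box$

\end{document}
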